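\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\eu}{\mathfrak{e}_{ubd}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fo}{{}^{\omega}\omega}
\newcommand{\po}{\wp(\omega)}

\begin{document}

\title{Short proofs for F$_\sigma$ filters, evasion and $\CN$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Laflamme: the evasion number
$\eu$ is the least size of an undiagonalizable subfamily of an
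F$_\sigma$ filter, and an $\CN$-set remains an $\CN$-set when fewer
than $\eu$ points are added to it. The proofs are self-contained and
independent of each other. The second uses no filters.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the conventions needed to state the results of \cite{La}.
A natural number is the set of its predecessors, $[X]^{\leq n}$ consists
of the subsets of $X$ with at most $n$ elements, and ``almost all''
means all but finitely many. The power set $\po$ carries the compact
topology of the Cantor space.

A {\em filter} on $\omega$ always contains every cofinite set and no
finite set. If all finite intersections from $\CX\sub\po$ are infinite,
then $\CX$ generates a filter $\la\CX\ra$. An infinite set $Z$
{\em diagonalizes} $\CX$ if $Z\setminus Y$ is finite for every
$Y\in\CX$; it then diagonalizes $\la\CX\ra$ as well.

A family $\CH\sub\fo$ is {\em bounded} if $\CH\sub\prod_n b(n)$ for some
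sequence $b$ of positive integers. Allowing eventual bounds would not
change the cardinals defined below, since we could replace each $h$ by
$h'=\min(h,b)$: the two agree at almost all $n$, and $h\rest n$
determines $h'\rest n$.

We need two standard consequences of compactness. The first underlies
\cite[Lemma 1.1]{La}, and the second can be found in \cite{Mi}.

\begin{lem}\label{compact}
Let $\CC\sub\po$ be nonempty and compact, and suppose that all finite
intersections of its members are infinite.
\begin{enumerate}
\item Given $r\geq1$ and $m$, there is $n>m$ such that any $r$ or fewer
members of $\CC$ have a common point in $[m,n)$.
\item The filter $\la\CC\ra$ is F$_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The open sets
$\{(Y_1,\dots,Y_r):\bigcap_i Y_i\text{ meets }[m,n)\}$ increase with $n$
and cover $\CC^r$, so one of them contains $\CC^r$.

(2) The filter is the union, over $r\geq1$ and $m\in\omega$, of the
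images of the compact spaces $\CC^r\times\po$ under the continuous maps
$(Y_1,\dots,Y_r,Y)\mapsto((\bigcap_i Y_i)\setminus m)\cup Y$.
\end{proof}

\section{Diagonalizing inside F$_\sigma$ filters}

Evasion numbers were introduced by Blass \cite{Bl}, and the version
$\eu$ by Brendle \cite{Br}. The other three cardinals below come from
\cite{La}.

\begin{defn}
The cardinal $\frf$ is the least size of a family that is contained in
some F$_\sigma$ filter and cannot be diagonalized.

Let $g\in\fo$ tend to infinity. A family $\CH\sub\fo$ has property
$(E)$, $(S_g)$ or $(P_g)$ if there are an infinite $D\sub\omega$ and a
sequence of objects of the indicated kind such that, for every
$h\in\CH$ and almost all $n\in D$,
\[
\begin{array}{lll}
(E) & h(n)=\sigma_n(h\rest n), &
   \text{where }\sigma_n:{}^n\omega\to\omega;\\[2pt]
(S_g) & h(n)\in s_n, &
   \text{where }s_n\in[\omega]^{\leq g(n)};\\[2pt]
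(P_g) & h(n)\in\sigma_n(h\rest n), &
   \text{where }\sigma_n:{}^n\omega\to[\omega]^{\leq g(n)}.
\end{array}
\]
The least size of a bounded family failing $(E)$ is $\eu$. The least
size of a bounded family failing $(S_g)$ for some such $g$ is $\frf_1$,
and $\frf_2$ is defined in the same way from $(P_g)$.
\end{defn}

Laflamme \cite[Proposition 2.2]{La} identified these cardinals by the
chain
\[ \frf\leq\frf_1\leq\eu\leq\frf_2\leq\frf_1\leq\frf. \]
He credits $\eu\leq\frf$ to unpublished work of Eisworth, and the method
for $\frf_1\leq\eu$ to Blass. Four of the five links require a
construction. We use two constructions. The first follows his proof of
$\frf\leq\frf_1$, but puts the filter on the guessing functions
themselves. The second feeds the count of initial segments, which he
uses for $\frf_2\leq\frf_1$, directly into the compactness argument.

\begin{prop}[Laflamme]\label{equal}
$\frf=\frf_1=\frf_2=\eu$.
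\end{prop}

\begin{proof}
Each of $(E)$ and $(S_g)$ implies $(P_g)$, so $\eu\leq\frf_2$ and
$\frf_1\leq\frf_2$. Two steps remain.

\medskip

\noindent{\boldmath$\frf\leq\min\{\eu,\frf_1\}$:}
Let $\CH\sub K=\prod_n b(n)$ have size less than $\frf$, and let $g$
tend to infinity. Let $W_n$ be the finite set of all functions
$\sigma:\prod_{i<n}b(i)\to b(n)$ that take at most $g(n)$ values. For
$h\in K$, collect the functions that guess $h$ correctly:
\[ F_h=\bigcup_n\{\sigma\in W_n:\sigma(h\rest n)=h(n)\}. \]
Given distinct $h_1,\dots,h_r\in K$, for all large $n$ the sequences
$h_i\rest n$ are distinct and $r\leq g(n)$. The assignment
$h_i\rest n\mapsto h_i(n)$ then extends, without new values, to a member
of $W_n$. Hence $\bigcap_i F_{h_i}$ is infinite.

Regard the disjoint union $\bigcup_n W_n$ as a copy of $\omega$. The map
$h\mapsto F_h$ is continuous, since $F_h\cap W_n$ depends only on
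$h\rest(n+1)$. By Lemma \ref{compact}(2), $\{F_h:h\in K\}$ generates an
F$_\sigma$ filter, so some $Z\sub\bigcup_n W_n$ diagonalizes
$\{F_h:h\in\CH\}$. The set $D=\{n:Z\cap W_n\neq\emptyset\}$ is infinite.
Choosing $\sigma_n\in Z\cap W_n$ for $n\in D$, we get
$h(n)=\sigma_n(h\rest n)$ for every $h\in\CH$ and almost all $n\in D$.
Thus the ranges of the $\sigma_n$ witness $(S_g)$, and any extensions of
the $\sigma_n$ to ${}^n\omega$ witness $(E)$.

\medskip

\noindent{\boldmath$\frf_2\leq\frf$:}
Let $\CX$ have size less than $\frf_2$ and lie in a filter
$\CF=\bigcup_k\CC_k$, where $\CC_0\sub\CC_1\sub\cdots$ are nonempty and
compact. By Lemma \ref{compact}(1), choose $0=n_0<n_1<\cdots$
recursively so that any $(k+1)2^{n_k}$ or fewer members of $\CC_k$ have
a common point in $[n_k,n_{k+1})$.

For $Y\sub\omega$, let $h_Y(k)<2^{n_{k+1}}$ be the binary code of
$Y\cap n_{k+1}$. The bounded family $\{h_Y:Y\in\CX\}$ has $(P_g)$ for
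$g(k)=k+1$. Take witnesses $D$ and $\sigma_k$, and for $k\in D$ put
\[ \CC'_k=\{Y\in\CC_k:h_Y(k)\in\sigma_k(h_Y\rest k)\}. \]
Since $Y\cap n_k$ determines $h_Y\rest k$, there are at most
$(k+1)2^{n_k}$ distinct traces $Y\cap n_{k+1}$ with $Y\in\CC'_k$. Take
one member of $\CC'_k$ for each trace. These members share a point
$z_k\in[n_k,n_{k+1})$, which therefore lies in every member of $\CC'_k$.
Each $Y\in\CX$ belongs to $\CC'_k$ for almost all $k\in D$, so
$\{z_k:k\in D\}$ diagonalizes $\CX$.
\end{proof}

Two conversions between kinds of guessing have disappeared from the
proof: the pigeonhole argument on splitting levels for $\frf_1\leq\eu$,
and the regrouping of coordinates for $\frf_2\leq\frf_1$.

The paper \cite{La} also contains the lower bound
$\mathfrak{t}\leq\eu$, on which neither of its two theorems depends. We
offer no new proof of that bound. It now follows from the trivial
inequality $\mathfrak{p}\leq\frf$ and the much deeper equality
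$\mathfrak{p}=\mathfrak{t}$ of \cite{MS}.

\section{Adding points to $\CN$-sets}

Arbault and Erd\H{o}s showed that a countable set can be added to any
$\CN$-set (see \cite{Ar}). This was extended to sets of size less than
$\mathfrak{p}$ in \cite{BB}, less than $\mathfrak{t}$ in \cite{BS}, and
less than $\eu$ in \cite[Proposition 3.2]{La}. The subject is surveyed
in \cite{BKR}.

From these arguments we keep the classical device of multiplying each
frequency by an integer supplied by Dirichlet's theorem, while dividing
its coefficient by a bound for that integer. We also approximate the
added set by few points, an idea that lies behind Repick\'y's perfectly
measure zero sets \cite{Re}.

We depart from \cite{BS} and \cite{La} in two ways. First, all the
coefficients in a block are divided by the sum of that block. This
removes the Abel--Dini estimates and the slowly growing exponents that
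go with them. Second, we apply the definition of $\eu$ directly. As in
the last section, the number of possible guesses at stage $k$ is known
before the $k$th block is chosen, so that block can be made long enough
to handle them all. No filter or transfinite recursion is needed, and
Proposition \ref{equal} is not used.

\begin{defn}
An $\CN$-set is a set $A\sub\mathbb{R}$ for which there are reals
$a_n\geq0$ with $\sum_n a_n=\infty$ and
$\sum_n a_n|\sin\pi nx|<\infty$ for every $x\in A$.
\end{defn}

\begin{prop}[Laflamme]
The union of an $\CN$-set $A$ and a set $B\sub\mathbb{R}$ of size less
than $\eu$ is an $\CN$-set.
\end{prop}

\begin{proof}
We first recall Dirichlet's theorem, with its usual proof.

\begin{claim}
For positive integers $Q,r$ and a set $T$ of at most $r$ reals, there is
an integer $j$ with $1\leq j\leq Q^r$ and $|\sin\pi jy|\leq\pi/Q$ for
all $y\in T$.
\end{claim}

\noindent Indeed, cut $[0,1)^T$ into $Q^{|T|}$ cubes of side $1/Q$. For
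two indices $i$ among $0,\dots,Q^r$, the points $(iy\bmod1)_{y\in T}$
fall in the same cube. If $j$ is the positive difference of these
indices, then each $jy$ is within $1/Q$ of an integer. This proves the
claim.

\medskip

Let $\la a_n:n\in\omega\ra$ witness that $A$ is an $\CN$-set. By
periodicity we may assume that $B\sub[0,1)$. Recursively choose
consecutive finite intervals $I_0,I_1,\dots$ of positive integers, and
positive integers $d_0,d_1,\dots$, as follows. At stage $k$ put
$r_k=\prod_{i<k}d_i$ (so $r_0=1$), and take first $I_k$ and then $d_k$
so large that
\[
S_k:=\sum_{n\in I_k}a_n\geq2^{kr_k}
\qquad\text{and}\qquad
d_k\geq2^kS_k\max I_k.
\]

For $x\in B$ let $h_x(k)=\lfloor d_kx\rfloor<d_k$. The bounded family
$\{h_x:x\in B\}$ has $(E)$, say with witnesses $D$ and $\sigma_k$. For
$k\in D$, the set of guesses
\[ T_k=\Big\{\sigma_k(t)/d_k: t\in\prod_{i<k}d_i\Big\} \]
has at most $r_k$ elements. For each $n\in I_k$, apply the claim to
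$\{ny:y\in T_k\}$ with $Q=2^k$. We obtain an integer $j_n$ such that
\[
1\leq j_n\leq S_k
\qquad\text{and}\qquad
|\sin\pi j_nny|\leq\pi2^{-k}\quad\text{for all }y\in T_k.
\]
Form the weighted averages
\[ p_k(x)=\sum_{n\in I_k}\frac{a_n}{S_k}\,|\sin\pi j_nnx|
   \qquad(k\in D). \]
We check that $\sum_{k\in D}p_k$ converges on $A\cup B$.

If $x\in A$, the inequalities $|\sin j\theta|\leq j|\sin\theta|$ and
$j_n\leq S_k$ give
\[ \sum_{k\in D}p_k(x)\leq\sum_n a_n|\sin\pi nx|<\infty. \]

If $x\in B$, then $y=h_x(k)/d_k$ belongs to $T_k$ for almost all
$k\in D$. For these $k$ and all $n\in I_k$ we have
$j_nn|x-y|\leq S_k\max I_k/d_k\leq2^{-k}$, so
\[ |\sin\pi j_nnx|\leq|\sin\pi j_nny|+\pi2^{-k}\leq2\pi\,2^{-k}. \]
Hence $p_k(x)\leq2\pi\,2^{-k}$ for almost all $k\in D$, and the series
converges again.

Finally, collect equal frequencies to write
$\sum_{k\in D}p_k(x)=\sum_m c_m|\sin\pi mx|$. Each $c_m$ is a finite sum
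of nonnegative weights $a_n/S_k$, because $j_nn=m$ forces $n\leq m$. The
weights in each $p_k$ add up to $1$ and $D$ is infinite, so
$\sum_m c_m=\infty$. Thus $\la c_m:m\in\omega\ra$ witnesses that
$A\cup B$ is an $\CN$-set.
\end{proof}

\end{document}
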